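\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}

\title{Product Formulas Associated with the\\ Exceptional Symmetric Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bessel functions of the cones of real, complex and quaternionic matrices satisfy positive product formulas, and so do the related Jacobi polynomials and hypergeometric functions of type $BC$. The known proofs start from rectangular matrices and Grassmann manifolds, which are not available for the cone of $3\times3$ octonionic matrices. We give a construction that works on every irreducible symmetric cone. In the exceptional case it produces continuous series of positive product formulas and hypergroups of types $B_3$ and $BC_3$, with multiplicity $4$ on the roots $\pm e_i\pm e_j$. The final section enlarges the range of indices for the Bessel functions.
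\end{abstract}

\section{Introduction}

A simple Euclidean Jordan algebra $V$ of rank $q\geq2$ has dimension $n=q+\kappa q(q-1)$, where $d=2\kappa$ is the common dimension of the off-diagonal Peirce spaces $V_{ij}$. It is an algebra of Hermitian matrices over $\R$, $\mathbb C$ or $\mathbb H$, a Lorentz algebra ($q=2$), or the exceptional algebra $H_3(\mathbb O)$, for which $q=3$, $d=8$, $n=27$. Let $e$ be the unit, $\Delta$ the determinant, $\ip xy=\tr(xy)$, $L(x)y=xy$ and $P(x)=2L(x)^2-L(x^2)$. The squares form a closed cone $\Ob$ with interior $\Omega$, and each $P(x)$ maps $\Ob$ into itself without raising the rank. Let $G$ be the identity component of the linear automorphism group of $\Omega$, and $K$ the stabilizer of $e$. For $g\in G$,
\begin{equation}\label{cov}
P(gx)=gP(x)g^*,\qquad (gx)^{-1}=(g^*)^{-1}x^{-1},\qquad \Delta(gx)=\Delta(ge)\Delta(x).
\end{equation}
All background on symmetric cones is taken from Faraut and Kor\'anyi \cite[Chapters III, IV, VII, XI]{FK}.

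The polynomials on $V$ form a direct sum of irreducible, pairwise inequivalent $G$-modules $\mathcal P_m$, indexed by partitions $m=(m_1,\dots,m_q)$. Accordingly $e^{\ip xs}=\sum_mE_m(x,s)$, where $E_m(\cdot,s)\in\mathcal P_m$ and $E_m(gx,s)=E_m(x,g^*s)=E_m(g^*s,x)$. The function $|m|!\,E_m(x,e)$ is the Jack polynomial of index $1/\kappa$ in the eigenvalues of $x$, and $E_m\geq0$ on $\Ob\times\Ob$. For $\nu$ in the Wallach set
\[
\W=\{0,\kappa,\dots,(q-1)\kappa\}\cup\big((q-1)\kappa,\infty\big)
\]
there is a positive (Riesz) measure $R_\nu$ on $\Ob$ such that
\begin{equation}\label{riesz}
\int e^{-\ip ux}f(x)\,dR_\nu(x)=(\nu)_m\,\Delta(u)^{-\nu}f(u^{-1}),\qquad f\in\mathcal P_m,\quad u\in\Omega,
\end{equation}
where $(\nu)_m=\prod_i(\nu-(i-1)\kappa)_{m_i}$. The support of $R_\kappa$ is the set of elements of $\Ob$ of rank at most one. For $\nu>(q-1)\kappa$ the measure $R_\nu$ is a multiple of $\Delta(x)^{\nu-n/q}dx$ on $\Omega$. The probability measure $\gamma_\nu=e^{-\tr x}R_\nu$ is the Wishart law. The Bessel function of index $\mu>(q-1)\kappa$ is
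\[
\J_\mu(x,s):=\sum_m\frac{(-1)^{|m|}}{(\mu)_m}E_m(x,s),
\]
and (\ref{riesz}) gives
\begin{equation}\label{lap}
\int e^{-\ip ux}\J_\mu(x,s)\,dR_\mu(x)=\Delta(u)^{-\mu}e^{-\ip{u^{-1}}s}.
\end{equation}

We want to write $\J_\mu(x,s)\J_\mu(y,s)$ as the integral of $\J_\mu(\cdot,s)$ against a probability measure that does not depend on $s$. In rank one this is the basis of Kingman's convolution \cite{Ki}. R\"osler \cite{R1} found such a formula on the matrix cones over $\R$, $\mathbb C$, $\mathbb H$ for $\mu\geq d(q-\frac12)$. She deduced three continuous series of cases of the conjecture that the Bessel functions of Dunkl theory satisfy a positive product formula (see \cite{R1,RV} for the conjecture). Corresponding series for the Heckman--Opdam functions of type $BC$ were found by R\"osler \cite{R2}, and for the Jacobi polynomials by Remling and R\"osler \cite{RR}. They extend part of the rank-one theory of Gasper \cite{Ga} and of Flensted-Jensen and Koornwinder \cite{FJK}.

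These higher-rank results rest on the map $X\mapsto X^*X$ from $p\times q$ matrices to the cone, followed by analytic continuation in $p$. The algebra $H_3(\mathbb O)$ has no nonzero representation, so the method has no starting point there. Sonine integrals are available on all symmetric cones \cite{RV2}, but we know of no earlier product formula for the Bessel functions of the exceptional cone. For the root systems $B_3$ and $BC_3$ with multiplicity $4$ on $\pm e_i\pm e_j$, the only earlier case known to us is the one that comes from the group $E_{7(-25)}$.

Our purpose is to supply the missing series. The constructions apply to every $V$ and every $\mu\in q\kappa+\W$. For $V=H_3(\mathbb O)$ they give hypergroups, for $\mu\in\{12,16\}\cup[20,\infty)$, of four kinds: on the cone itself, for the Bessel functions of type $B_3$ with $k=(\mu-\frac{17}2,4)$, and for both the Jacobi polynomials and the hypergeometric functions of type $BC_3$ with $k=(\mu-12,\frac72,4)$. When $\mu=4p$ the last are the multiplicities that a Grassmann manifold of $3$-planes in $\mathbb O^{p+3}$ would have. In Section 6 the two Bessel product formulas are extended to all $\mu\geq13$. The conjecture for arbitrary multiplicities is not settled here.

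The method is to work with one row at a time. If $\xi,\eta$ are row vectors over $\R$, $\mathbb C$ or $\mathbb H$, then
\[
(\xi+\eta)^*(\xi+\eta)=x+2b+y,\qquad x=\xi^*\xi,\quad y=\eta^*\eta .
\]
When $\eta$ is multiplied on the left by a random scalar of modulus one, $b$ moves over a linear image of the sphere $S^{d-1}$. This image is determined by $x$ and $y$, and it can be defined in any Jordan algebra without the rows. The general case is then reached by splitting $y$ into $q$ elements of rank one, a device familiar from the theory of noncentral Wishart laws (see \cite{Ma}).

\section{Elements of rank one}

For $x,y\in\Ob$ let
\[
Q_{x,y}(\xi):=\ip x{P(\xi)y},\qquad \xi\in V.
\]
This is a nonnegative quadratic form. It is symmetric in $x,y$, and (\ref{cov}) shows that $Q_{gx,gy}(\xi)=Q_{x,y}(g^*\xi)$.

\begin{proposition}\label{rank}
If $x,y\in\Ob$ have rank at most one then $Q_{x,y}$ has rank at most $d$.
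\end{proposition}

\begin{proof}
By density we may assume that $x,y$ are nonzero and not proportional. Then $x+y$ has rank two, and after applying an element of $G$ we may assume that $x+y$ is an idempotent. The nonzero eigenvalues of $x$ and $y$ are at most $1$ and have sum $2$, so $x,y$ are primitive idempotents. They are orthogonal because $|x+y|^2=2$. Thus $x=c_1$, $y=c_2$ belong to a Jordan frame, and
\begin{equation}\label{normal}
Q_{c_1,c_2}(\xi)=2\ip{c_1\xi}{c_2\xi}=\tfrac12|\xi_{12}|^2,
\end{equation}
where $\xi_{12}$ is the component of $\xi$ in $V_{12}$.
\end{proof}

\begin{definition}
For $x,y\in\Ob$ of rank at most one, choose a linear map $A:\R^d\to V$ with $|A^*\xi|^2=Q_{x,y}(\xi)$. Let $\sigma_{x,y}$ be the image under $A$ of the uniform probability measure on $S^{d-1}$.
\end{definition}

The map $A$ is unique up to the action of $O(d)$, so the definition is unambiguous. The moments of the sphere give
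\begin{equation}\label{sphere}
\int e^{2\ip\xi b}\,d\sigma_{x,y}(b)=\sum_{j\geq0}\frac{Q_{x,y}(\xi)^j}{(\kappa)_j\,j!}.
\end{equation}
Hence $\sigma_{x,y}=\sigma_{y,x}$, and $\sigma_{gx,gy}$ is the image of $\sigma_{x,y}$ under $g$. If $(x_j,y_j)\to(x,y)$ then the corresponding maps $A_j$ are bounded, and each of their limit points is a valid choice for $(x,y)$. Therefore $\sigma_{x,y}$ depends continuously on $(x,y)$ in the weak topology, and so does its support in the Hausdorff metric.

\begin{proposition}\label{pos}
If $b\in\operatorname{supp}\sigma_{x,y}$ then $\alpha^2y+2\alpha\beta b+\beta^2x\in\Ob$ for all $\alpha,\beta\in\R$.
\end{proposition}

\begin{proof}
By continuity and covariance it suffices to take $x=c_1$, $y=c_2$. By (\ref{normal}) we have $b\in V_{12}$ and $|b|^2=\frac12$, hence $(2b)^2=c_1+c_2$. The element $w=\alpha^2c_2+2\alpha\beta b+\beta^2c_1$ then satisfies $w^2=(\alpha^2+\beta^2)w$.
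\end{proof}

For $y$ of rank at most one let $\Pi_y$ be the measure $d\sigma_{x,y}(b)\,dR_\kappa(x)$ on pairs $(x,b)$.

\begin{proposition}\label{key}
For $u\in\Omega$ and $\xi\in V$,
\begin{equation}\label{keyeq}
\int e^{-\ip ux+2\ip\xi b}\,d\Pi_y(x,b)=\Delta(u)^{-\kappa}\exp\ip{u^{-1}}{P(\xi)y}.
\end{equation}
\end{proposition}

\begin{proof}
The element $z=P(\xi)y\in\Ob$ has rank at most one, so $\Delta(u+tz)=\Delta(u)(1+t\ip{u^{-1}}z)$. Differentiating the Laplace transform of $R_\kappa$ at $u+tz$ with respect to $t$ gives
\[
\int e^{-\ip ux}\ip xz^j\,dR_\kappa(x)=(\kappa)_j\,\Delta(u)^{-\kappa}\ip{u^{-1}}z^j .
\]
Now integrate (\ref{sphere}) term by term. All terms are nonnegative.
\end{proof}

Identify a triple $(x,b,y)$ with the $V$-valued binary form $H(\alpha,\beta)=\alpha^2y+2\alpha\beta b+\beta^2x$. Real $2\times2$ matrices act on these forms by substitution.

\begin{proposition}\label{inv}
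The measure $\Pi=d\Pi_y(x,b)\,dR_\kappa(y)$ is invariant under all substitutions of determinant $\pm1$. In particular the probability measure $e^{-\tr(x+y)}\Pi$ is $O(2)$-invariant.
\end{proposition}

\begin{proof}
The group is generated by the interchange of $\alpha$ and $\beta$ together with the shears $\alpha\mapsto\alpha+t\beta$. The interchange preserves $\Pi$ because $\sigma_{x,y}=\sigma_{y,x}$. A shear fixes $y$ and sends $(x,b)$ to $(x+2tb+t^2y,\,b+ty)$. By (\ref{keyeq}) the transform of the image of $\Pi_y$ is
\[
\Delta(u)^{-\kappa}\exp\ip y{P(\xi-tu)u^{-1}+2t\xi-t^2u}.
\]
Since $P(\xi-tu)u^{-1}=P(\xi)u^{-1}-2t\xi+t^2u$, this is the transform of $\Pi_y$. Finally, orthogonal substitutions preserve $x+y$.
\end{proof}

For the rest of this section let $\mu\in q\kappa+\W$. Take independent random elements $X_0,\dots,X_q$, $Y_1,\dots,Y_q$, where $X_0$ has law $\gamma_{\mu-q\kappa}$ and all the others have law $\gamma_\kappa$. Given these, let $B_1,\dots,B_q$ be independent with laws $\sigma_{X_i,Y_i}$. The sums $X=\sum_{i=0}^qX_i$ and $Y=\sum_{i=1}^qY_i$ have laws $\gamma_\mu$ and $\gamma_{q\kappa}$, so they lie in $\Omega$ almost surely. Put
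\[
D_i:=P(X^{-1/2})X_i,\qquad C_i:=P(Y^{-1/2})Y_i .
\]
Any $q$ elements of $\Ob$ of rank at most one with sum $e$ form a Jordan frame, by the trace argument in Proposition \ref{rank}. Thus $C=(C_i)$ is a random Jordan frame. The following is a form of the Olkin--Rubin independence property; compare Casalis and Letac \cite{CL}.

\begin{proposition}\label{dir}
The law of $D=(D_i)$ is $K$-invariant and $D$ is independent of $X$. The same holds for $C$ and $Y$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the compact set of tuples in $\Ob^{\,q+1}$ with sum $e$. The map $(g,D)\mapsto gD$ identifies $G\times_K\mathcal D$ with the set of tuples whose sum $X$ lies in $\Omega$. On this set the measure $\Delta(X)^{-\mu}\,dR_{\mu-q\kappa}(X_0)\prod_{i\geq1}dR_\kappa(X_i)$ is $G$-invariant, by (\ref{cov}) and (\ref{riesz}). Its $K$-invariant lift to $G\times\mathcal D$ is therefore the product of a Haar measure and a $K$-invariant measure on $\mathcal D$. The joint law of the $X_i$ differs from this measure by a factor that depends only on $X$. For $C$ take $\mu=q\kappa$.
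\end{proof}

\begin{definition}\label{defZ}
For $x,y\in\Ob$ let $x_i:=P(x^{1/2})D_i$ and $y_i:=P(y^{1/2})C_i$. Given $C$ and $D$, let $b_1,\dots,b_q$ be independent with laws $\sigma_{x_i,y_i}$. For $\alpha,\beta\in\R^q$ set
\[
Z_{\alpha,\beta}(x,y):=\sum_{i=1}^q\big(\alpha_i^2y_i+2\alpha_i\beta_ib_i+\beta_i^2x_i\big).
\]
\end{definition}

Here $\sum_{i=0}^qx_i=x$ and $\sum_{i=1}^qy_i=y$. The joint law of the $x_i,y_i,b_i$ is weakly continuous in $(x,y)$. By Proposition \ref{dir} it is the conditional law of the $X_i,Y_i,B_i$ given $X=x$, $Y=y$. Replacing $(x,y)$ by $(gx,gy)$ replaces this law by its image under $g$, because $P((gx)^{-1/2})\,g\,P(x^{1/2})\in K$ for $x\in\Omega$.

\begin{proposition}\label{poly}
Let $f$ be a polynomial on $V$, homogeneous of degree $N$, and write $a_i=\alpha_i^2$, $a_i'=\beta_i^2$. Then
\[
F_f(x,y;a,a'):=\E f\big(Z_{\alpha,\beta}(x,y)\big)
\]
is a polynomial in $x,y,a,a'$. It is homogeneous of degree $N$ in $(x,y)$, and each of its terms has the same degree in $x$ as in $a'$.
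\end{proposition}

\begin{proof}
By (\ref{sphere}) the odd moments of $\sigma_{x_i,y_i}$ vanish, and the moments of order $2l$ are polynomials of bidegree $(l,l)$ in $(x_i,y_i)$. So the conditional expectation of $f(Z_{\alpha,\beta})$ given $C,D$ is a homogeneous polynomial of degree $N$ in the vectors $a_i'x_i$ and $a_iy_i$.

Since $C$ and $D$ are independent, it remains to show that $h(x)=\E\,p(x_1,\dots,x_q)$ is a homogeneous polynomial of degree $j$ whenever $p$ is. The same argument applies to the $y_i$. By Proposition \ref{dir}, and by (\ref{riesz}) in each variable,
\[
\int e^{-\ip ux}h(x)\,dR_\mu(x)=\Delta(u)^{-\mu}\,\widetilde p(u^{-1})
\]
for a homogeneous polynomial $\widetilde p$ of degree $j$. Write $\widetilde p=\sum_m\widetilde p_m$ with $\widetilde p_m\in\mathcal P_m$. The polynomial $\sum_m\widetilde p_m/(\mu)_m$ has the same transform as the continuous function $h$, so the two are equal.
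\end{proof}

\section{The Bessel functions}

For $\mu>(q-1)\kappa$ and $x,y\in\Ob$ define
\[
\Lambda_\mu(x,y;\xi):=\J_\mu(-x,P(\xi)y).
\]
This function is entire in $\xi$ and symmetric in $x,y$, and $\Lambda_\mu(gx,gy;\xi)=\Lambda_\mu(x,y;g^*\xi)$. By (\ref{lap}),
\begin{equation}\label{lapL}
\int e^{-\ip ux}\Lambda_\mu(x,y;\xi)\,dR_\mu(x)=\Delta(u)^{-\mu}\exp\ip{u^{-1}}{P(\xi)y}.
\end{equation}

\begin{proposition}\label{crit}
Let $\mu>(q-1)\kappa$. Suppose that for all $x,y\in\Ob$ there is a probability measure $N_{x,y}$ on $V$ with $\int e^{2\ip\xi b}dN_{x,y}(b)=\Lambda_\mu(x,y;\xi)$. Then $N_{x,y}$ has compact support, $x+2b+y\in\Ob$ on this support, and
\begin{equation}\label{prod}
\J_\mu(x,s)\J_\mu(y,s)=\int\J_\mu(x+2b+y,s)\,dN_{x,y}(b),\qquad s\in V_{\mathbb C}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta=\min(1,\mu-(q-1)\kappa)$. Then $(\mu)_m\geq\delta^{|m|}\prod_im_i!\geq(\delta/q)^{|m|}|m|!$, and so
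\[
\Lambda_\mu(x,y;\xi)\leq\exp\big(2\sqrt{qQ_{x,y}(\xi)/\delta}\,\big),\qquad\xi\in V.
\]
It follows that $\ip\xi b^2\leq qQ_{x,y}(\xi)/\delta$ on the support of $N_{x,y}$. The supports are thus locally uniformly bounded, and $N_{x,y}$ is weakly continuous in $(x,y)$.

Fix $y$ and write $z=x+2b+y$. For $u+v\in\Omega$, formula (\ref{lapL}) gives
\begin{align*}
I(u,v)&:=\iint e^{-\ip ux-\ip vz}\,dN_{x,y}(b)\,dR_\mu(x)\\
&\phantom{:}=\Delta(u+v)^{-\mu}\exp\big(-\ip{v-P(v)(u+v)^{-1}}y\big).
\end{align*}
For $u,v\in\Omega$ put $w=u^{-1}+v^{-1}$. Then
\[
v-P(v)(u+v)^{-1}=w^{-1},\qquad\Delta(u+v)=\Delta(u)\Delta(v)\Delta(w).
\]
Both identities are clear for $v=e$ and follow in general from (\ref{cov}). In particular $I(u,tv)$ stays bounded as $t\to\infty$ for each $v\in\Omega$. This forces $z\in\Ob$ for almost every $x$, and then for every $x$ by weak continuity.

Multiply both sides of (\ref{prod}) by $e^{-\ip ux-\ip{v^{-1}}s}$ and integrate against $dR_\mu(x)\,dR_\mu(s)$. By (\ref{lap}) the left side gives $\Delta(u)^{-\mu}\Delta(w)^{-\mu}e^{-\ip{w^{-1}}y}$ and the right side gives $\Delta(v)^\mu I(u,v)$. These are equal. Since $|\J_\mu(x,s)|\leq\J_\mu(-x,s)$ on $\Ob\times\Ob$, the same computation shows that the integrals converge absolutely when $u-v\in\Omega$. Uniqueness of the Laplace transform and continuity now prove (\ref{prod}) for $s\in\Ob$. Both sides are entire in $s$.
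\end{proof}

\begin{theorem}\label{bessel}
Let $\mu\in q\kappa+\W$. With the notation of Definition \ref{defZ},
\[
\J_\mu(x,s)\J_\mu(y,s)=\E\,\J_\mu\Big(x+y+2\sum_{i=1}^qb_i,\,s\Big),\qquad x,y\in\Ob,\quad s\in V_{\mathbb C}.
\]
\end{theorem}

\begin{proof}
Let $b=\sum_ib_i$ and $h(x)=\E\,e^{2\ip\xi b}$. Condition on $C$, which fixes the $y_i$. By Proposition \ref{dir}, when $x$ is distributed according to $R_\mu$ the pair $(x,b)$ is distributed according to the convolution of $\Pi_{y_1},\dots,\Pi_{y_q}$ and $R_{\mu-q\kappa}\otimes\delta_0$. By Proposition \ref{key} the transform of this measure is
\[
\Delta(u)^{-(\mu-q\kappa)}\prod_{i=1}^q\Delta(u)^{-\kappa}\exp\ip{u^{-1}}{P(\xi)y_i}=\Delta(u)^{-\mu}\exp\ip{u^{-1}}{P(\xi)y},
\]
which does not depend on $C$. Since $h$ is continuous, (\ref{lapL}) shows that $h(x)=\Lambda_\mu(x,y;\xi)$. Apply Proposition \ref{crit}.
\end{proof}

Let $J_k$ be the Bessel function of Dunkl theory for the root system $B_q$, with multiplicity $k_1$ on $\pm e_i$ and $k_2$ on $\pm e_i\pm e_j$. Suppose $k_2=\kappa$ and $k_1=\mu-(q-1)\kappa-\frac12$. The expansion of $J_k$ in Jack polynomials (\cite{BF}, \cite[Section 4]{R1}) can be written as
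\[
J_k(r,\ii\lambda)=\int_K\J_\mu(x,hs)\,dh,
\]
where $x$ has eigenvalues $r_i^2$ and $s$ has eigenvalues $\lambda_i^2/4$. Let $\mathcal C=\{r\in\R^q:r_1\geq\dots\geq r_q\geq0\}$.

\begin{corollary}\label{dunkl}
Suppose the hypothesis of Proposition \ref{crit} holds for $\mu$. For $r,r'\in\mathcal C$ there is a compactly supported probability measure $\delta_r\circ\delta_{r'}$ on $\mathcal C$ such that
\[
J_k(r,\ii\lambda)J_k(r',\ii\lambda)=\int J_k(\cdot,\ii\lambda)\,d(\delta_r\circ\delta_{r'}),\qquad\lambda\in\mathbb C^q.
\]
\end{corollary}

\begin{proof}
Let $x,y$ have eigenvalues $r_i^2$ and $r_i'^{\,2}$. In (\ref{prod}) replace $y$ by $h'y$ and $s$ by $hs$, and average over $h,h'\in K$. The measure is the law of the ordered square roots of the eigenvalues of $x+2b+h'y$.
\end{proof}

\section{Jacobi polynomials and hypergeometric functions}

Let $\mu\in q\kappa+\W$. We use the conventions of \cite{R2}. The roots are $\pm2e_i$, $\pm4e_i$, $2(\pm e_i\pm e_j)$, and their multiplicities are
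\[
k=(k_1,k_2,k_3)=\big(\mu-q\kappa,\ \kappa-\tfrac12,\ \kappa\big).
\]
In the variables $\cos^2\theta_i$ the Jacobi polynomials of Heckman and Opdam are symmetric polynomials. We regard them as $K$-invariant polynomials $\varphi_m$ on $V$, normalized by $\varphi_m(e)=1$. They are orthogonal for the probability measure
\[
dw(y)=\mathrm{const}\cdot\Delta(y)^{\kappa-1}\Delta(e-y)^{\mu-n/q}\,dy,\qquad y,\ e-y\in\Omega,
\]
and $\varphi_m$ is a nonzero multiple of $E_m(\cdot,e)$ plus terms of lower degree \cite{BO,La}. In particular $\varphi_m$ is orthogonal to every $K$-invariant polynomial of degree less than $|m|$. For $a\in\R^q$ we write $\varphi_m(a)$ for the value at an element with eigenvalues $a_i$.

The compact and noncompact cases are distinguished by a sign $\varepsilon=\pm1$. Suppose $x,y\in\Ob$ and $\alpha,\beta\in\R^q$ satisfy
\begin{equation}\label{eps}
y+\varepsilon x=e,\qquad\alpha_i^2+\varepsilon\beta_i^2=1 .
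\end{equation}
Then $Z=Z_{\alpha,\beta}(x,y)$ satisfies
\begin{equation}\label{comp}
\varepsilon(e-Z)=x_0+\sum_{i=1}^q\big(\beta_i^2y_i-2\varepsilon\alpha_i\beta_ib_i+\alpha_i^2x_i\big).
\end{equation}
By Proposition \ref{pos} both $Z$ and $\varepsilon(e-Z)$ lie in $\Ob$. So the eigenvalues of $Z$ lie in $[0,1]$ when $\varepsilon=1$, and in $[1,\infty)$ when $\varepsilon=-1$.

For $\theta\in\R^q$ put $\alpha_i=\cos\theta_i$, $\beta_i=\sin\theta_i$ and
\[
T_\theta f(y):=\E f\big(Z_{\alpha,\beta}(e-y,y)\big).
\]
We diagonalize $T_\theta$ by using its symmetry and the filtration by degree, as Carlen, Geronimo and Loss \cite{CGL} did in their proof of Gasper's theorem.

\begin{proposition}\label{symm}
The operator $T_\theta$ is symmetric in $L^2(w)$.
\end{proposition}

\begin{proof}
The triples $(X_i,B_i,Y_i)$, $1\leq i\leq q$, are independent with law $e^{-\tr(x+y)}\Pi$. Apply to the $i$th triple the substitution with matrix
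\[
\begin{pmatrix}\alpha_i&\beta_i\\ \beta_i&-\alpha_i\end{pmatrix},
\]
and leave $X_0$ fixed. This is an involution, and it preserves the joint law by Proposition \ref{inv}. It fixes $S=X+Y$ and interchanges $Y$ with $Z=\sum_i(\alpha_i^2Y_i+2\alpha_i\beta_iB_i+\beta_i^2X_i)$. Hence $Y'=P(S^{-1/2})Y$ and $Z'=P(S^{-1/2})Z$ form an exchangeable pair.

The law of $Y'$ is the beta law with parameters $q\kappa$ and $\mu$ \cite[Chapter VII]{FK}, which is $w$. By the remarks after Definition \ref{defZ}, the conditional law of $Z'$ given $X,Y$ is that of $Z_{\alpha,\beta}(e-Y',Y')$. Therefore $\int f\,T_\theta h\,dw=\E f(Y')h(Z')$, which is symmetric in $f$ and $h$.
\end{proof}

\begin{theorem}\label{jacobi}
Let $\mu\in q\kappa+\W$, and suppose (\ref{eps}) holds with either sign. Then for every partition $m$
\begin{equation}\label{jac}
\varphi_m(\alpha_1^2,\dots,\alpha_q^2)\,\varphi_m(y)=\E\,\varphi_m\big(Z_{\alpha,\beta}(x,y)\big).
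\end{equation}
\end{theorem}

\begin{proof}
First let $\varepsilon=1$. If $f$ is homogeneous of degree $N$ then, by Proposition \ref{poly}, $T_\theta f$ is a polynomial of degree at most $N$, and its part of degree $N$ is $F_f(-y,y;a,a')$. The map $f\mapsto F_f(-y,y;a,a')$ commutes with $G$. Since the modules $\mathcal P_m$ are irreducible and inequivalent, it acts on each $\mathcal P_m$ by a scalar $t_m$.

Also $T_\theta$ commutes with $K$. Thus $T_\theta\varphi_m-t_m\varphi_m$ is a $K$-invariant polynomial of degree less than $|m|$. By Proposition \ref{symm} it is orthogonal to all such polynomials, so it is zero. At $y=e$ we have $x=0$ and $Z=\sum_i\alpha_i^2C_i$, which has eigenvalues $\alpha_i^2$. Hence $t_m=\varphi_m(\alpha_1^2,\dots,\alpha_q^2)$, and (\ref{jac}) follows.

Extend the notation $F_f$ by linearity. We have shown that
\[
\varphi_m(a)\varphi_m(y)=F_{\varphi_m}(e-y,y;a,1-a)
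\]
on an open set of $(a,y)$, and therefore identically. By the last assertion of Proposition \ref{poly} the right side equals $F_{\varphi_m}(y-e,y;a,a-1)$. This is (\ref{jac}) for $\varepsilon=-1$.
\end{proof}

Let $F(\lambda,k;t)$ be the Heckman--Opdam hypergeometric function and $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. It is entire in $\lambda$, and $F(2m+\rho,k;t)=\varphi_m(\cosh^2t)$ \cite[(4.4.10)]{HS}. For $k\geq0$ it satisfies Opdam's bound \cite[Proposition 6.1]{Op}
\[
|F(\lambda,k;t)|\leq\mathrm{const}\cdot e^{|\operatorname{Re}\lambda||t|}.
\]
The passage from polynomials to general $\lambda$ below is the one used in \cite{R2}.

\begin{theorem}\label{hyper}
Let $\mu\in q\kappa+\W$ and $t,t'\in\mathcal C$. Put $\alpha_i=\cosh t_i$, $\beta_i=\sinh t_i$, and let $y$ have eigenvalues $\cosh^2t_i'$. Define $\tau\in\mathcal C$ by requiring that $Z_{\alpha,\beta}(y-e,y)$ have eigenvalues $\cosh^2\tau_i$. Then $\tau$ is bounded and
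\[
F(\lambda,k;t)\,F(\lambda,k;t')=\E\,F(\lambda,k;\tau),\qquad\lambda\in\mathbb C^q.
\]
\end{theorem}

\begin{proof}
The $x_i,y_i,b_i$ are bounded, hence so is $\tau$. Put $\lambda=\rho+2\sum_jz_j(e_1+\dots+e_j)$. The difference of the two sides is an entire function of $z$ bounded by $\mathrm{const}\cdot e^{c|\operatorname{Re}z|}$. By Theorem \ref{jacobi} it vanishes when all $z_j$ are nonnegative integers. Carlson's theorem, applied to one variable at a time, shows that it is zero.
\end{proof}

\section{Hypergroups}

Let $\mu\in q\kappa+\W$. We have defined four convolutions of point masses:
\begin{itemize}
\item[(a)] on $\Ob$, by Theorem \ref{bessel};
\item[(b)] on $\mathcal C$, by Corollary \ref{dunkl};
\item[(c)] on $\{\theta\in\mathcal C:\theta_1\leq\pi/2\}$, by Theorem \ref{jacobi} with $\varepsilon=1$, writing eigenvalues as $\cos^2\theta_i$;
\item[(d)] on $\mathcal C$, by Theorem \ref{hyper}.
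\end{itemize}
In (c) and (d) the law of the eigenvalues of $Z$ depends on $y$ only through its eigenvalues, by $K$-covariance.

\begin{theorem}\label{hg}
Each of these convolutions defines a commutative hypergroup in the sense of Jewett \cite{Je}. The neutral element is $0$ and the involution is the identity.
\end{theorem}

\begin{proof}
The product of two point masses is a compactly supported probability measure which depends weakly continuously on the points, and $0$ is neutral. Compactly supported measures are determined by the integrals of the functions in the relevant product formula. Indeed, in (a) and (b) the Taylor coefficients in the spectral variable span all polynomials, respectively all polynomials invariant under the Weyl group, and in (c) and (d) the $\varphi_m$ span the symmetric polynomials. Commutativity and associativity follow.

The support of a product consists of the values attained when $C$ and $D$ run over their compact supports, each $b_i$ runs over $\operatorname{supp}\sigma_{x_i,y_i}$, and, in (b), $h'$ runs over $K$. Since $\operatorname{supp}\sigma_{x_i,y_i}$ varies continuously in the Hausdorff metric, so does the support of the product.

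It remains to show that this support contains $0$ exactly when the two points agree. We use the following remark: if $\alpha^2x_i+2\alpha\beta b_i+\beta^2y_i=0$ then $\alpha^2x_i=\beta^2y_i$. For the curve $\alpha^2x_i+2t\alpha\beta b_i+t^2\beta^2y_i$ lies in the proper cone $\Ob$ and vanishes at $t=1$, so its derivative vanishes there as well.

In (a), suppose $x_0+\sum_i(x_i+2b_i+y_i)=0$. Each summand lies in $\Ob$ and so is zero. Hence $x_0=0$, $x_i=y_i$, and $x=y$. In (b) the same argument gives $x=h'y$. In (c) and (d), suppose $Z=e$. By (\ref{comp}), $x_0=0$ and $\beta_i^2y_i=\alpha_i^2x_i$. The elements $w_i=y_i+\varepsilon x_i$ then satisfy $y_i=\alpha_i^2w_i$ and $x_i=\beta_i^2w_i$. So they lie in $\Ob$, have rank at most one, and have sum $e$. They form a Jordan frame, and $y=\sum_i\alpha_i^2w_i$ has eigenvalues $\alpha_i^2$.

Conversely, suppose the two points agree, and let $(c_i)$ be a Jordan frame diagonalizing $y$. The values $C_i=D_i=c_i$, $D_0=0$ lie in the supports of $C$ and $D$, because $c_i\in\operatorname{supp}\gamma_\kappa$ and $0\in\operatorname{supp}\gamma_{\mu-q\kappa}$. Since $Q_{c_i,c_i}(\xi)=\ip{c_i}\xi^2$, the support of $\sigma_{\beta^2c_i,\alpha^2c_i}$ contains $\pm\alpha\beta c_i$. In (a) and (b) take $x=y$ and $b_i=-y_i$. In (c) and (d) order the frame so that $y=\sum_i\alpha_i^2c_i$, and take $b_i=\varepsilon\alpha_i\beta_ic_i$. In each case the neutral element is attained.
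\end{proof}

\section{Smaller indices}

For the Bessel functions the range of $\mu$ can be enlarged by treating two of the $q$ summands of $y$ together. By a \emph{mixed transform} we mean a function
\[
(u,\xi)\longmapsto\int e^{-\ip ux+2\ii\ip\xi b}\,dM(x,b),
\]
where $M$ is a positive measure and the integral converges absolutely for $u$ in the open cone. Products of mixed transforms are mixed transforms.

Suppose $\Phi(x,\xi)$ is continuous in $x$, the Riesz measure $R_\nu$ has a density, and $\int e^{-\ip ux}\Phi(x,\xi)\,dR_\nu(x)$ converges absolutely and is a mixed transform. Then $\Phi(x,\cdot)$ is positive definite for every $x$ in the closed cone. Indeed, by uniqueness of the Laplace transform,
\[
\sum_{j,l}a_j\overline{a_l}\,\Phi(x,\xi_j-\xi_l)\,dR_\nu(x)
\]
is the $x$-marginal of the positive measure $\big|\sum_ja_je^{2\ii\ip{\xi_j}b}\big|^2dM$.

We also need an elementary formula. For $\tau\geq N/2$ there is a positive measure $M_\tau$ on $\{(r,v)\in\R\times\R^N:r\geq|v|^2\}$ such that
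\begin{equation}\label{gauss}
h^{-\tau}e^{z\cdot z/h}=\int e^{-hr+2z\cdot v}\,dM_\tau(r,v),\qquad h>0,\quad z\in\mathbb C^N.
\end{equation}
For $\tau=N/2$ this is the Gaussian integral, with $r=|v|^2$. For larger $\tau$ convolve in $r$ with $r^{\tau-N/2-1}dr/\Gamma(\tau-N/2)$.

\begin{proposition}\label{two}
Let $\nu\geq(q-1)\kappa+1$, and let $x,y\in\Ob$ with $y$ of rank at most two. Then $\xi\mapsto\Lambda_\nu(x,y;\ii\xi)$ is positive definite on $V$.
\end{proposition}

\begin{proof}
By continuity and covariance we may take $x=e$. Let $V=V_1\oplus V_{1/2}\oplus V_0$ be the Peirce decomposition for an idempotent of rank two such that $y\in V_1$. We now let $y$ vary over the cone of $V_1$, which is a simple algebra of rank two with the same $d$. We have
\[
\Lambda_\nu(e,y;\ii\xi)=\J_\nu(y,\xi^2)=\J_\nu(P(y^{1/2})\xi^2,e).
\]
This depends only on the component of $\xi^2$ in $V_1$. Since Jack polynomials are stable under the addition of zero variables, it coincides with the Bessel function of $V_1$. Let $\xi_1$ and $s$ be the components of $\xi$ in $V_1$ and $V_{1/2}$. By (\ref{lap}) for $V_1$, the transform in $y$ is
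\[
\Big[\Delta_1(u)^{-(q-2)\kappa}e^{-\ip{u^{-1}}{s^2}}\Big]\Big[\Delta_1(u)^{-\tau}e^{-\ip{u^{-1}}{\xi_1^2}}\Big],\qquad\tau=\nu-(q-2)\kappa\geq\kappa+1,
\]
where the determinant $\Delta_1$ and the inverse are those of $V_1$. It suffices to show that each bracket is a mixed transform.

If $u=u_1c_1+u_2c_2$ then $2L(u)$ acts on $V_{1/2}$ with eigenvalues $u_1$ and $u_2$, each of multiplicity $(q-2)d$. The first bracket is therefore a positive multiple of the Gaussian integral
\[
\int_{V_{1/2}}e^{-\ip u{b^2}+\ii\ip sb}\,db.
\]

For the second bracket realize $V_1$ as $\R\times\R^{d+1}$. Write $u=(t,p)$ and $\sqrt2\,\xi_1=(\xi_0,\eta)$, and put $h=t-|p|^2/t>0$. Then
\[
\Delta_1(u)=th,\qquad\ip{u^{-1}}{\xi_1^2}=\frac{\xi_0^2}t+\frac{|\eta-\xi_0p/t|^2}h .
\]
Apply (\ref{gauss}) with $N=d+1$ and $z=\ii(\eta-\xi_0p/t)$. With $\zeta=\ii\xi_0$ the bracket becomes
\[
\int e^{-rt+2\ii v\cdot\eta}\;t^{-\tau}\exp\Big(\frac{(\zeta-v\cdot p)^2+r|p|^2-(v\cdot p)^2}t\Big)\,dM_\tau(r,v).
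\]
Since $r\geq|v|^2$, the numerator in the exponent is $z'\cdot z'$, where
\[
z'=\big(\zeta-v\cdot p,\ (rI-vv^{T})^{1/2}p\big)\in\mathbb C^{d+2}
\]
is a linear function of $(\zeta,p)$ with real coefficients. As $\tau\geq(d+2)/2$, we can apply (\ref{gauss}) again, with $N=d+2$ and with $t$ in place of $h$. The result is an integral against a positive measure of exponentials that are real-linear in $(t,p)$ and purely imaginary in $(\xi_0,\eta)$. It converges absolutely, because at $\xi_1=0$ the integrand is positive and the value is $\Delta_1(u)^{-\tau}$.
\end{proof}

\begin{theorem}\label{small}
The product formula (\ref{prod}) and Corollary \ref{dunkl} hold for all $\mu\geq(2q-3)\kappa+1$.
\end{theorem}

\begin{proof}
Write $y=y'+y_3+\dots+y_q$, where $y'$ has rank at most two and the $y_i$ have rank at most one. Put $\nu=\mu-(q-2)\kappa\geq(q-1)\kappa+1$. By Proposition \ref{two}, Bochner's theorem and (\ref{lapL}), the function $\Delta(u)^{-\nu}\exp(-\ip{u^{-1}}{P(\xi)y'})$ is a mixed transform. By analytic continuation of (\ref{keyeq}) in $\xi$, so is $\Delta(u)^{-\kappa}\exp(-\ip{u^{-1}}{P(\xi)y_i})$ for each $i$.

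The product of these functions is the transform (\ref{lapL}) of $\Lambda_\mu(x,y;\ii\xi)$. Hence $\Lambda_\mu(x,y;\ii\xi)$ is positive definite in $\xi$ for every $x$. It equals $1$ at $\xi=0$ and is entire, so Bochner's theorem provides the measures $N_{x,y}$ required in Proposition \ref{crit}.
\end{proof}

For the exceptional cone, Theorems \ref{bessel} and \ref{small} give a positive product formula for $\mu=12$ and for all $\mu\geq13$. Consequently the Bessel function of type $B_3$ with $k_2=4$ has a positive product formula for $k_1=\frac72$ and for all $k_1\geq\frac92$. We do not claim that these bounds are sharp. The continuity of the supports, and with it the full set of hypergroup axioms, has been verified only for the indices in Theorem \ref{hg}.

\begin{thebibliography}{99}

\bibitem{BF} Baker T.H., Forrester P.J., The Calogero--Sutherland model and generalized classical polynomials, \emph{Comm. Math. Phys.} \textbf{188} (1997), 175--216.

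\bibitem{BO} Beerends R.J., Opdam E.M., Certain hypergeometric series related to the root system $BC$, \emph{Trans. Amer. Math. Soc.} \textbf{339} (1993), 581--609.

\bibitem{CGL} Carlen E.A., Geronimo J.S., Loss M., On the Markov sequence problem for Jacobi polynomials, \emph{Adv. Math.} \textbf{226} (2011), 3426--3466.

\bibitem{CL} Casalis M., Letac G., The Lukacs--Olkin--Rubin characterization of Wishart distributions on symmetric cones, \emph{Ann. Statist.} \textbf{24} (1996), 763--786.

\bibitem{FK} Faraut J., Kor\'anyi A., \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{FJK} Flensted-Jensen M., Koornwinder T.H., The convolution structure for Jacobi function expansions, \emph{Ark. Mat.} \textbf{11} (1973), 245--262.

\bibitem{Ga} Gasper G., Banach algebras for Jacobi series and positivity of a kernel, \emph{Ann. of Math.} \textbf{95} (1972), 261--280.

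\bibitem{HS} Heckman G., Schlichtkrull H., \emph{Harmonic analysis and special functions on symmetric spaces}, Academic Press, 1994.

\bibitem{Je} Jewett R.I., Spaces with an abstract convolution of measures, \emph{Adv. Math.} \textbf{18} (1975), 1--101.

\bibitem{Ki} Kingman J.F.C., Random walks with spherical symmetry, \emph{Acta Math.} \textbf{109} (1963), 11--53.

\bibitem{La} Lassalle M., Polyn\^omes de Jacobi g\'en\'eralis\'es, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{312} (1991), 425--428.

\bibitem{Ma} Mayerhofer E., On Wishart and noncentral Wishart distributions on symmetric cones, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 7093--7109.

\bibitem{Op} Opdam E.M., Harmonic analysis for certain representations of graded Hecke algebras, \emph{Acta Math.} \textbf{175} (1995), 75--121.

\bibitem{RR} Remling H., R\"osler M., Convolution algebras for Heckman--Opdam polynomials derived from compact Grassmannians, \emph{J. Approx. Theory} \textbf{197} (2015), 30--48.

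\bibitem{R1} R\"osler M., Bessel convolutions on matrix cones, \emph{Compos. Math.} \textbf{143} (2007), 749--779.

\bibitem{R2} R\"osler M., Positive convolution structure for a class of Heckman--Opdam hypergeometric functions of type $BC$, \emph{J. Funct. Anal.} \textbf{258} (2010), 2779--2800.

\bibitem{RV} R\"osler M., Voit M., Dunkl theory, convolution algebras, and related Markov processes, arXiv:2609.26394.

\bibitem{RV2} R\"osler M., Voit M., Beta distributions and Sonine integrals for Bessel functions on symmetric cones, arXiv:1801.07304.

\end{thebibliography}

\end{document}
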